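# DE RHAM THEOREM FOR EXTENDED $L^2$-COHOMOLOGY OF SINGULAR SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact space with iterated conical or horn singularities. Let $E$ be a flat bundle of finitely generated Hilbert modules over a finite von Neumann algebra, given only on the regular part of $X$. We determine the bounded chain-homotopy type of the $L^2$ de Rham complex with coefficients in $E$. It is given by Deligne's formula for intersection cohomology with the perversity $(c-1)/2$, which must not be rounded: truncation at a half-integer takes a square root of the torsion. We construct a combinatorial and a spectral finite approximation. When $E$ extends to $X$, we identify the de Rham complex with the complex of $L^2$ intersection chains.

## Introduction

On a Galois covering of a closed manifold, $L^2$-invariants can be defined either by differential forms or by cochains. J. Dodziuk [D] showed that the two definitions give the same $L^2$-Betti numbers, and A. Efremov [E] did so for the Novikov–Shubin invariants. M. Shubin [Sh] strengthened both results. For a flat bundle of finitely generated Hilbert $\mathcal A$-modules over a closed smooth manifold, he proved that the $L^2$ de Rham complex is boundedly homotopy equivalent to the cochain complex. In particular, the two have the same extended cohomology in the sense of M. Farber [Fa]. He also proved that the spectral subspaces of the Laplacian are finitely generated. A Čech–de Rham version is in [Fa1]. For manifolds with boundary see [Sc] and [W].

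On singular spaces, J. Cheeger [C] identified $L^2$-cohomology with intersection cohomology; see also [CGM], [Y], [Be]. This theory has finite-dimensional coefficients. Its calculation for a cone uses the fact that $d$ has closed range on the link in the middle degree. Extended cohomology measures exactly the failure of $d$ to have closed range.

The closest work with infinite-dimensional coefficients is that of F. Bei, P. Piazza and B. Vertman [BPV], on unbranched Galois coverings of stratified pseudomanifolds. They define analytic $L^2$-Betti numbers and Novikov–Shubin invariants and prove their stratified homotopy invariance. They need an assumption on the resolvent, which they verify for isolated singularities and for Witt spaces with adapted metrics. In their Remark 1.4 they propose a comparison with $L^2$ intersection chains on Witt spaces, and leave it open. A topological $L^2$ intersection cohomology of complex spaces is defined in [Ey].

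We extend both theorems of [Sh] to singularities of any depth, with no Witt, resolvent or closed range assumption (Theorem 3.2). The comparison proposed in [BPV] follows, for non-Witt spaces as well (Corollary 3.3).

We also allow monodromy around the singular strata, as happens for infinitely branched coverings. In this case the expected answer is wrong. Suppose that the middle extended cohomology of an odd-dimensional link has a torsion part presented by a positive operator $b$. Then the cone carries the torsion object presented by $b^{1/2}$, so the Novikov–Shubin invariant doubles. Section 7 shows that, as a result, no finite free complex over the group ring can in general model the de Rham complex. As far as we know, the square root truncation and the resulting de Rham theorem are new.

Several tools are borrowed. The radial homotopy operators are Cheeger's, and the sheaf-theoretic scheme of the proof is that of [CGM] and [GM]. Replacing Hilbert modules by projective modules over a ring is a variant of W. Lück's approach [Lü]. Truncations which retain a part of one cohomology sheaf were used by M. Banagl [Ba] and, for integral torsion, by G. Friedman [Fr]. A simplicial form of Deligne's construction appears in [Ce]. The exponent $1/2$ has the same origin as in the trace theorem for Sobolev spaces [LM].

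## 1. Preliminaries

Fix a von Neumann algebra $\mathcal A$ with a finite faithful normal trace, and put $P=\ell^2(\mathcal A)\otimes\ell^2(\mathbb N)$. A *Hilbert module* is a Hilbert space with an $\mathcal A$-action which is isometric to a closed submodule of $P$. It is *finitely generated* if it embeds in some $\ell^2(\mathcal A)^N$. A *morphism* is a bounded $\mathcal A$-linear map. By polar decomposition, a module with an injective morphism into a finitely generated module is finitely generated.

A *Hilbert complex* is a complex $C^0\to\dots\to C^m$ of Hilbert modules with closed, densely defined, $\mathcal A$-linear differentials. Chain maps and homotopies are bounded, as in [GS], and $\simeq$ denotes homotopy equivalence. A complex is *finite* if its modules are finitely generated and its differentials are bounded. Following [Sh], a finite complex equivalent to $C$ is a *finite approximation* of $C$, and $C$ is *Fredholm* if it has one.

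Let $\Delta=dd^*+d^*d$. For $\lambda>0$ let $\Pi_\lambda$ be its spectral projection for $[0,\lambda]$, and put
$$C_\lambda=\operatorname{Im}\Pi_\lambda,\qquad T_\lambda=d^*\Delta^{-1}(1-\Pi_\lambda).$$
The differential is bounded on $C_\lambda$, the operator $dT_\lambda$ is everywhere defined and bounded, and
$$1-\Pi_\lambda=dT_\lambda+T_\lambda d\ \text{ on }\operatorname{Dom}d,\qquad \|T_\lambda\|\le\lambda^{-1/2}.\tag{1.1}$$
Write $\operatorname{Dom}C$ for the complex of domains with their graph norms. By (1.1), $C\simeq C_\lambda\simeq\operatorname{Dom}C$.

Put $R=\operatorname{End}_{\mathcal A}(P)$ and $hV=\operatorname{Hom}_{\mathcal A}(P,V)$. Every Hilbert module $V$ is a summand of $P$, and $hP=R$. Hence $h$ is a fully faithful functor into projective right $R$-modules. It commutes with kernels. For a Hilbert complex we write $hC$ for $h(\operatorname{Dom}C)$.

**Lemma 1.1.** *$C\simeq C'$ if and only if $hC\cong hC'$ in the derived category of $R$-modules.*

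**Proof.** An isomorphism in the derived category between bounded complexes of projective modules is a homotopy equivalence. The maps and homotopies come from morphisms, since $h$ is fully faithful. $\square$

An object of Farber's extended category is a morphism $\alpha:V'\to V$ of finitely generated modules. The functor $\alpha\mapsto\operatorname{Coker}h\alpha$ embeds this category fully and faithfully in $R$-modules, because maps of cokernels lift to projective presentations. Under this embedding, the extended cohomology of a Fredholm complex $C$ is $H^i(hC)$.

## 2. Square roots and half-integer truncations

For a right $R$-module $N$, let $\sqrt N$ be the submodule generated by the elements
$$yb,\qquad\text{where } y\in N,\quad b\in R,\quad b\ge0,\quad yb^2=0 .$$
Every homomorphism $N\to N'$ maps $\sqrt N$ into $\sqrt{N'}$. The construction commutes with direct sums and filtered direct limits.

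**Lemma 2.1.** *Let $\alpha:V'\to V$ be a morphism and $a=(\alpha\alpha^*)^{1/2}$. Then $\operatorname{Coker}h\alpha=hV/a\,hV$, and*
$$\sqrt{hV/a\,hV}=a^{1/2}hV/a\,hV .$$
*In particular $\sqrt{hV}=0$.*

**Proof.** We use Douglas' lemma [Do]: an operator $s$ factors as $tu$ with $u$ bounded if and only if $ss^*\le\kappa\,tt^*$ for some $\kappa$. The factor with range orthogonal to $\operatorname{Ker}t$ is unique, so it is $\mathcal A$-linear when $s$ and $t$ are. This gives $\alpha\,hV'=a\,hV$.

Suppose that $y\in hV$, $\|y\|\le1$, $b\geq 0$ and $yb^2\in a\,hV$. Then
$$(yb^2y^*)^2\le yb^4y^*\le\kappa^2a^2$$
for some $\kappa>0$. The square root is operator monotone, so $(yb)(yb)^*\le\kappa a$. Hence $yb\in a^{1/2}hV$.

Conversely, choose $y:P\to V$ with $yy^*=1$, and put $b=y^*a^{1/2}y$. Then $yb^2=ay$, and $yb=a^{1/2}y$ generates $a^{1/2}hV$. $\square$

For a sheaf $\mathcal N$ of $R$-modules, sheafification gives a subsheaf $\sqrt{\mathcal N}$ with stalks $\sqrt{\mathcal N_x}$. Let $\mathcal G$ be a complex of such sheaves and $s\in\frac12\mathbb Z$. Put
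$$\mathcal H^i_s(\mathcal G)=\begin{cases}\mathcal H^i(\mathcal G),& i\le s,\\ \sqrt{\mathcal H^i(\mathcal G)},& i=s+\frac12,\\ 0,& i>s+\frac12 .\end{cases}$$
Let $k=\lceil s\rceil$. Define the subcomplex $\tau_{\le s}\mathcal G$ to be $\mathcal G^i$ in degrees $i<k$, the cocycles with class in $\mathcal H^k_s(\mathcal G)$ in degree $k$, and zero above. Its cohomology is $\mathcal H^i_s(\mathcal G)$, so $\tau_{\le s}$ is a functor on the derived category. For integer $s$ it is the usual truncation. Complexes of modules are included as sheaves on a point.

Call a map $\mathcal F\to\mathcal G$ an *$s$-truncation* if it maps each $\mathcal H^i(\mathcal F)$ isomorphically onto $\mathcal H^i_s(\mathcal G)$.

**Lemma 2.2.** *If $\mathcal F\to\mathcal G$ is an $s$-truncation, then $\mathcal F\cong\tau_{\le s}\mathcal G$ in the derived category.*

**Proof.** After replacing $\mathcal G$ by a quasi-isomorphic complex, we have an actual chain map. Both arrows in $\mathcal F\leftarrow\tau_{\le k}\mathcal F\to\tau_{\le s}\mathcal G$ are then defined and are quasi-isomorphisms. $\square$

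These truncations preserve finite Hilbert complexes. For integer $s$ this is clear. For $s=k-\frac12$ put
$$\tau_{\le s}C=\bigl(\dots\to C^{k-2}\to C^{k-1}\xrightarrow{\,d\,}\operatorname{Im}(dd^*)^{1/4}\to0\bigr).\tag{2.1}$$
The last module carries the norm for which $(dd^*)^{1/4}$ maps $\overline{\operatorname{Im}d}\subset C^k$ isometrically onto it. Lemma 2.1 gives $h\tau_{\le s}C=\tau_{\le s}hC$. Since $h$ is fully faithful, (2.1) is functorial for all bounded chain maps.

## 3. De Rham complex

Let $Y$ be a Lipschitz manifold with a measurable Riemannian metric. Let $E$ be a flat bundle over $Y$ whose fibers are finitely generated Hilbert modules. Its transition functions are locally constant $\mathcal A$-automorphisms, not necessarily unitary. We give $E$ a measurable Hermitian metric for which the fibers are Hilbert modules. Both metrics are assumed to be locally uniformly equivalent to constant ones, in Lipschitz charts and flat trivializations.

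Denote by $\Omega(Y,E)$ the Hilbert complex of $E$-valued $L^2$-forms with the maximal differential. Thus $\omega\in\operatorname{Dom}d$ when the distribution $d\omega$ belongs to $L^2$. This condition does not depend on the Lipschitz charts [T].

Now let $X$ be a compact metrizable space with a closed filtration
$$X=X_n\supset X_{n-1}\supset\dots\supset X_{-1}=\emptyset .$$
Put $\Sigma_c=X_{n-c}\setminus X_{n-c-1}$. Suppose that $X^\circ=\Sigma_0$ is a Lipschitz $n$-manifold with a metric $g$ and a bundle $E$ as above. We write $\Omega(X,E)$, or $\Omega(X)$, for $\Omega(X^\circ,E)$, and similarly for open subsets of $X$.

**Definition 3.1.** The pair $(X,E)$ is *admissible* if, for every $c\ge1$, each point of $\Sigma_c$ has an open neighborhood with a filtration-preserving homeomorphism onto $Q\times\operatorname{cone}L$. Here $Q\subset\mathbb R^{n-c}$ is an open cube, $(L,E_L)$ is a nonempty admissible pair of dimension $c-1$, and $\operatorname{cone}L=[0,1)\times L/\{0\}\times L$. On the regular parts we require:

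(a) the homeomorphism is locally bi-Lipschitz, and $g$ is uniformly equivalent to $dx^2+dr^2+r^{2\gamma}g_L$, for some $\gamma\ge1$ depending on the chart;

(b) $E$ is isomorphic as a flat bundle to the pull-back of $E_L$, with uniformly equivalent Hermitian metrics.

The following pairs are admissible.

1. A closed smooth or Lipschitz manifold, with $X_{n-1}=\emptyset$ and any $E$.
2. A compact Thom–Mather pseudomanifold with an iterated wedge metric, as in [BPV]. The bundle may be any unitary flat bundle on $X^\circ$, such as the $\ell^2(\Gamma)$-bundle of a Galois covering of $X^\circ$. It may also be any flat bundle on $X$ with a continuous metric.
3. A finite simplicial complex of pure dimension $n$ with a piecewise flat metric. It is filtered by the skeleta of a subcomplex of smaller dimension whose complement is a PL manifold. The bundle is arbitrary on this complement, with a metric which is parallel on each open $n$-simplex.

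We now define two topological objects. Put $U_c=X\setminus X_{n-c}$, so that $U_1=X^\circ$ and $U_{n+1}=X$. Let $j_c:U_c\to U_{c+1}$ be the inclusion. Applying $h$ to the fibers of $E$ gives a local system $hE$ of $R$-modules. Set
$$\mathcal I_1=hE,\qquad \mathcal I_{c+1}=\tau_{\le(c-1)/2}\,\mathbf Rj_{c*}\mathcal I_c,\qquad \mathcal I(E)=\mathcal I_{n+1}.\tag{3.1}$$

Next let $K$ be a topological triangulation of $X$ in which all the $X_j$ are subcomplexes. Order its simplices by inclusion. For $O\subset K$ and a covariant functor $D$ from $O$ to finite complexes, let $B(O;D)$ be the total complex of
$$\bigoplus_{\sigma_0<\dots<\sigma_p\ \text{in}\ O}D(\sigma_p),\qquad p\geq 0.$$
The coboundary in $p$ is the alternating sum over omissions of one $\sigma_i$, where the last omission uses the structure map of $D$.

Let $K_c$ be the set of simplices not contained in $X_{n-c}$. For $\sigma\in K_1$, let $D_1(\sigma)$ be the module of flat sections of $E$ over the open star of $\sigma$. Define
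$$D_{c+1}(\sigma)=\tau_{\le(c-1)/2}\,B\bigl(\{\sigma'\in K_c:\sigma'\ge\sigma\};D_c\bigr),\qquad\sigma\in K_{c+1},\tag{3.2}$$
with structure maps given by restriction. Finally put $C(K,E)=B(K;D_{n+1})$. This is a finite complex, built from the triangulation and the monodromy alone.

**Theorem 3.2.** *Let $(X,E)$ be an admissible pair.*

(i) *There is an isomorphism $h\Omega(X,E)\cong\mathbf R\Gamma(X,\mathcal I(E))$ in the derived category of $R$-modules. Hence the homotopy type of $\Omega(X,E)$ depends only on the filtered topological space $X$ and the flat bundle $E$.*

(ii) *$\Omega(X,E)\simeq C(K,E)$ for every triangulation $K$ as above.*

(iii) *The spectral subcomplex $\Omega(X,E)_\lambda$ is finite for every $\lambda>0$. In particular $\Omega(X,E)$ is Fredholm, and its extended cohomology is the hypercohomology of $\mathcal I(E)$.*

For a closed smooth manifold we have $\mathcal I(E)=hE$, and we recover Theorems 3.1 and 5.1 of [Sh].

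When $X_{n-1}=X_{n-2}$, let $\mathbf{IC}$ be the intersection complex [GM] of the upper middle perversity $\bar n(c)=\lfloor(c-1)/2\rfloor$. We normalize it to be $\mathbb C$ in degree zero on $X^\circ$.

**Corollary 3.3.** *Suppose in addition that $X_{n-1}=X_{n-2}$ and that $E$ is the restriction of a flat bundle on $X$. Then*
$$h\Omega(X,E)\cong\mathbf R\Gamma(X,\mathbf{IC}\otimes_{\mathbb C}hE).$$
*The homotopy type of $\Omega(X,E)$ is therefore invariant under all homeomorphisms respecting the flat bundle on $X$. If $X$ is oriented and $K'$ is the barycentric subdivision of any triangulation $K$ of $X$, then*
$$\Omega^\bullet(X,E)\simeq I^{\bar n}C_{n-\bullet}(K';E).$$

The right-hand side is the complex of simplicial intersection chains. An $i$-simplex of $K'$ is *allowable* if, for each $c\geq2$, its intersection with the $(n-c)$-skeleton of $K$ is empty or has dimension at most $i-c+\bar n(c)$. An intersection chain is a chain which, together with its boundary, involves only allowable simplices.

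For a Galois covering of $X$, the corollary and [GS] show that the analytic $L^2$-Betti numbers and Novikov–Shubin invariants equal those of the $L^2$ intersection chains.

**Remark.** Let $E'$ be the antidual of $E$, twisted by the orientation bundle of $X^\circ$. The Hodge star identifies the minimal de Rham complex of $E$ with the adjoint of $\Omega(X,E')$. So (iii) holds for the minimal complex too, and the adjoint of a finite approximation of $\Omega(X,E')$ is a finite approximation of it.

## 4. Cylinders and horns

Let $C$ be any Hilbert complex, $I$ a bounded open interval, and $w_j$ positive continuous weights on $I$. In degree $i$ consider the expressions
$$\omega=\alpha+dr\wedge\beta,\qquad \alpha\in L^2(I,w_i\,dr;C^i),\quad \beta\in L^2(I,w_{i-1}dr;C^{i-1}).$$
For $\chi\in C_c^\infty(I)$ write $\alpha_\chi=\int\chi\alpha\,dr$. We declare that $d\omega=\alpha_1+dr\wedge\beta_1$ if, for every $\chi$, the elements $\alpha_\chi$ and $\beta_\chi$ lie in $\operatorname{Dom}d$ and
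$$d\alpha_\chi=(\alpha_1)_\chi,\qquad d\beta_\chi=-\alpha_{\chi'}-(\beta_1)_\chi .\tag{4.1}$$
If the differential of $C$ is bounded, this says that $\alpha$ is locally absolutely continuous, $\alpha_1=d\alpha$ and $\beta_1=\alpha'-d\beta$.

Denote the resulting Hilbert complex by $\operatorname{Cyl}(C)$ when all $w_j=1$. Denote it by $\operatorname{Horn}(C)$ when
$$I=(0,1),\qquad w_j=r^{\gamma(c-1-2j)},$$
for a fixed integer $c\geq1$ and a fixed $\gamma\geq1$.

Products of test forms span a dense set of test forms in a product chart. It follows that $\operatorname{Cyl}(\Omega(Y))=\Omega(I\times Y)$. Likewise $\operatorname{Horn}(\Omega(L))=\Omega(\operatorname{cone}L)$ for $\dim L=c-1$ and the metric $dr^2+r^{2\gamma}g_L$.

Put $\widehat T_\lambda\omega=T_\lambda\alpha-dr\wedge T_\lambda\beta$, and let $\Pi_\lambda$ act pointwise in $r$. In both complexes $w_{j-1}\le w_j$. Hence (1.1) and (4.1) give
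$$1-\Pi_\lambda=d\widehat T_\lambda+\widehat T_\lambda d,\qquad\|\widehat T_\lambda\|\le\lambda^{-1/2}.\tag{4.2}$$

Fix $\chi_0\in C_c^\infty(I)$ with $\chi_0\ge0$ and $\int\chi_0=1$. For a horn take it supported in $(\frac12,1)$. Let $p^*$ send an element of $C$ to the corresponding constant function, and put
$$q\omega=\alpha_{\chi_0},\qquad (S\omega)(r)=\int\chi_0(r_0)\int_{r_0}^r\beta(\rho)\,d\rho\,dr_0 .$$

**Lemma 4.1.** *On $\operatorname{Cyl}(C)$ we have $qp^*=1$ and*
$$1-p^*q=dS+Sd.\tag{4.3}$$
*These operators commute with restriction to subintervals containing $\operatorname{supp}\chi_0$.*

**Proof.** Only (4.3) needs an argument. For a bounded differential it is the fundamental theorem of calculus. In general, apply that case to $\Pi_\lambda\omega$, let $\lambda\to\infty$, and use that $d$ is closed. $\square$

The next statement is the main analytic step. It makes no assumption on the spectrum of $C$.

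**Proposition 4.2.**

(i) *The map $hq:h\operatorname{Horn}(C)\to hC$ is a $\frac{c-1}2$-truncation.*

(ii) *Let $Z=\operatorname{Ker}d\subset\operatorname{Horn}(C)$. There are morphisms $F:Z\to C_1=\operatorname{Im}\Pi_1$ and $G:Z\to\operatorname{Horn}(C)$, the latter of degree $-1$, such that $\omega=dG\omega$ whenever $F\omega=0$. The norm of $G$ is at most a constant $\kappa$ depending only on $c$ and $\gamma$.*

**Proof.** Put $s=(c-1)/2$ and $k=\lceil c/2\rceil$. The weight $w_j$ is integrable exactly when $j<k$. All the constructions respect orthogonal sums, so we may treat summands of $C$ separately.

The summand $\operatorname{Ker}\Pi_1$ and its horn are contractible, by (1.1) and (4.2). On it we take $F=0$ and $G=\widehat T_1$. So assume $C=C_1$, and split $C$ into the orthogonal summands
$$\begin{aligned}
C_{\rm low}&=(\dots\to C^{k-2}\to\operatorname{Ker}d_{k-1}),\\
C_{\rm mid}&=\bigl((\operatorname{Ker}d_{k-1})^\perp\to\overline{\operatorname{Im}d_{k-1}}\bigr),\\
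C_{\rm high}&=\bigl((\operatorname{Im}d_{k-1})^\perp\to C^{k+1}\to\dots\bigr).
\end{aligned}$$
By polar decomposition, $C_{\rm mid}$ is isometric to $(V\xrightarrow{b}V)$ in degrees $k-1$ and $k$. Here $b\ge0$ is bounded and injective.

*Step 1. The summand $C_{\rm low}$.* The weights are $r^a$ with $0\le a\le\gamma(c-1)$. Hence $p^*$ is bounded, and
$$r^{a/2}\|S\omega(r)\|\le2^{a/2}\int_0^1\rho^{a/2}\|\beta(\rho)\|\,d\rho\le2^{a/2}\|\omega\| .$$
Formula (4.3) holds on each interval $(\varepsilon,1)$, and therefore on the horn. So $q$ is a homotopy equivalence. This proves (i) for this summand, since its cohomology lies in degrees at most $k-1\le s$. Take $F=q$ and $G=S$.

*Step 2. The summand $C_{\rm high}$, and also $C_{\rm mid}$ if $c$ is odd.* The weights are $r^a$ with $a\le0$. The operator $S_0\omega(r)=\int_0^r\beta$ has norm at most $1$, because
$$r^{a/2}\|S_0\omega(r)\|\le\int_0^r\rho^{a/2}\|\beta(\rho)\|\,d\rho\le\|\omega\| .$$
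For $\omega\in\operatorname{Dom}d$, the derivative $\alpha'=\beta_1+d\beta$ is integrable on $(0,1)$. So the limit $\alpha(0)$ exists, and on the open interval
$$dS_0\omega+S_0d\omega=\omega-\alpha(0).$$
In degrees at least $k$ the weight is not integrable, which forces $\alpha(0)=0$. In degree $k-1$ we have $b\alpha\in L^2(w_k\,dr)$. Thus $b\alpha(0)=0$, and again $\alpha(0)=0$.

The horn is therefore contractible. On the other side, $\mathcal H_s^\bullet$ vanishes for these summands. For even $c$ this uses $\sqrt{H^k(hC_{\rm high})}=0$, which is the last assertion of Lemma 2.1. Take $F=0$ and $G=S_0$.

*Step 3. The summand $C_{\rm mid}$ for $c=2k$.* Now $w_{k-1}=r^\gamma$ and $w_k=r^{-\gamma}$. On the forms of top degree $k+1$, the operator $S_0$ is a right inverse of $d$ of norm at most $1$. After splitting off a contractible complex, we are left with $d:W\to Z^k$. Here $W$ is the domain in degree $k-1$, and $Z^k$ is the module of closed forms of degree $k$.

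Introduce $t=\int_r^1\rho^{-\gamma}d\rho$. Since $\gamma\ge1$, it ranges over $(0,\infty)$. With a dot for $d/dt$, we have $du=bu+dt\wedge\dot u$ for $u\in W$, and
$$Z^k=\{f+dt\wedge e:\ f,e\in L^2(\mathbb R_+,dt;V),\ \dot f=be\}.$$
The squared norm in $Z^k$ is $\int(\|f\|^2+\|e\|^2)\,dt$. Define
$$J^{k-1}v=\exp(-tb)v,\qquad J^kv=b^{1/2}\exp(-tb)v-dt\wedge b^{1/2}\exp(-tb)v .$$
By the spectral theorem and the injectivity of $b$, the map $J^k:V\to Z^k$ is an isometry. The function $J^{k-1}v$ is bounded, so it lies in $L^2(r^\gamma dr)$. Moreover $dJ^{k-1}=J^kb^{1/2}$. Thus $J$ is a chain map
$$J:(V\xrightarrow{\,b^{1/2}\,}V)\longrightarrow(W\to Z^k).$$

Let $W_0\subset W$ consist of the functions vanishing at $t=0$, that is, at $r=1$. Then $W=J^{k-1}V\oplus W_0$. For $u\in W_0$,
$$r^{\gamma/2}\|u(r)\|\le\int_r^1\rho^{\gamma/2}\|u'(\rho)\|\,d\rho\le\|du\| .$$
Hence $\|u\|\le\|du\|$, and $d$ maps $W_0$ isomorphically onto a closed submodule of $Z^k$.

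We claim that the orthogonal complement of $dW_0$ is $J^kV$. Suppose that $f+dt\wedge e\in Z^k$ is orthogonal to $dW_0$. Testing with compactly supported $u$ gives $\dot e=bf$. Together with $\dot f=be$, this yields $f+e=\exp(tb)v_+$ for some $v_+\in V$. Square integrability forces $v_+=0$. So $f=-e=\exp(-tb)v$ for some $v\in V$. If $\nu$ is the spectral measure of $v$ with respect to $b$, then
$$\int_0^\infty\|f\|^2dt=\int(2\mu)^{-1}d\nu(\mu).$$
This is finite only if $v\in\operatorname{Im}b^{1/2}$. Therefore $(dW_0)^\perp\subset J^kV$.

Also $J^kV\cap dW_0=0$, since evaluating $J^kv=du$ at $t=0$ gives $b^{1/2}v=0$. These two facts prove the claim.

It follows that $J$ is a homotopy equivalence. Evaluating (4.3) at $r=1$ shows that $q$ is homotopic, on the complex of domains, to the map $\omega\mapsto\alpha|_{r=1}$. The composition of this map with $J$ is
$$(1,b^{1/2}):(V\xrightarrow{\,b^{1/2}\,}V)\longrightarrow(V\xrightarrow{\,b\,}V).$$
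The only cohomology is in degree $k$, where we obtain
$$b^{1/2}:hV/b^{1/2}hV\longrightarrow hV/b\,hV .$$
This map is injective because $b^{1/2}$ is. Its image is $\sqrt{hV/b\,hV}$ by Lemma 2.1. This proves (i).

For (ii), note that there are no nonzero closed forms of degree $k-1$. In degree $k$ take $F=(J^k)^*$, and let $G$ be the projection onto $dW_0$ followed by $(d|_{W_0})^{-1}$. In degree $k+1$ take $F=0$ and $G=S_0$. $\square$

## 5. Combinatorial approximation

**Proof of (i) in Theorem 3.2.** For an open set $U\subset X$ put
$$\mathcal L(U)=\varprojlim\,h\Omega(U'),$$
where $U'$ runs over the open sets with compact closure in $U$. Compatible morphisms from $P$ can be glued over finite covers, so $\mathcal L$ is a complex of sheaves of $R$-modules. We have $\mathcal L(X)=h\Omega(X)$ and $\mathcal L_x=\varinjlim_{N\ni x}h\Omega(N)$.

Consider the continuous functions on $X$ which are locally Lipschitz on $X^\circ$ and whose differentials are locally bounded on $X$. They act on each $\mathcal L^i$. They include the bump functions of the variables $(x,r)$ in the charts, so they provide partitions of unity. Thus the sheaves $\mathcal L^i$ and their restrictions to open sets are fine, and they compute $\mathbf R\Gamma$ and $\mathbf Rj_{c*}$. It suffices to prove that $\mathcal L|_{U_c}\cong\mathcal I_c$ for all $c$.

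Suppose that an open set is a product $Q'\times L$, with $Q'$ an open box and $L$ compact, and that the metrics are equivalent to product metrics over compact subsets of $Q'$. Apply Lemma 4.1 once for each coordinate, on an exhausting sequence of smaller boxes. Its operators commute with restriction. Hence pull-back and averaging are inverse homotopy equivalences
$$h\Omega(L)\rightleftarrows\mathcal L(Q'\times L).\tag{5.1}$$
Taking $L$ to be a point, we see that $\mathcal L|_{U_1}$ is a resolution of $hE$.

Assume that $\mathcal L|_{U_c}\cong\mathcal I_c$, and put $s=(c-1)/2$. We show that the restriction map
$$\mathcal L|_{U_{c+1}}\longrightarrow j_{c*}(\mathcal L|_{U_c})\tag{5.2}$$
is an $s$-truncation. On $U_c$ it is the identity, and by (3.1) the cohomology of $\mathcal I_c$ lies in degrees at most $s$.

A point $x\in\Sigma_c$ has a basis of neighborhoods $N=Q\times\operatorname{cone}L$, obtained by shrinking and rescaling one chart. For each of them consider
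$$h\operatorname{Horn}(\Omega(L))\to h\Omega(N)\to\mathcal L(N\setminus\Sigma_c)\to h\Omega(L).$$
The first arrow is pull-back, which is an equivalence by Lemma 4.1. The last is averaging, which is an equivalence by (5.1) with $Q'=Q\times(0,1)$. The composition is $hq$. By Proposition 4.2, the middle arrow is an $s$-truncation.

Passing to the direct limit over $N$ proves the assertion about (5.2). Lemma 2.2 now gives $\mathcal L|_{U_{c+1}}\cong\mathcal I_{c+1}$. $\square$

In a chart, pull-back from $L$ identifies all the stalks of $\mathcal H^i(\mathbf Rj_{c*}\mathcal I_c)$ along $\Sigma_c$ with $H^i(h\Omega(L))$. By induction, the cohomology sheaves of $\mathbf Rj_{c*}\mathcal I_c$ and of $\mathcal I_{c+1}$ are therefore locally constant on every stratum.

**Proof of (ii) in Theorem 3.2.** Give the poset $K$ the topology whose open sets are the upward closed subsets. Let $\pi:X\to K$ send a point to the open simplex containing it. This map is continuous, and $\pi^{-1}(K_c)=U_c$. A sheaf on an open set $O\subset K$ is the same as a covariant functor $D$ on $O$, with stalks $D(\sigma)$.

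For such a sheaf, $O'\mapsto B(O';D)$ is a complex of flabby sheaves. Indeed, its terms are finite sums of direct images from the points $\sigma_0$. It is a resolution of $D$, because the smallest neighborhood of $\sigma$ has $\sigma$ as its least element. So $B(O;D)$ computes $\mathbf R\Gamma(O,D)$, and (3.2) says that
$$hD_{c+1}\cong\tau_{\le(c-1)/2}\,\mathbf R\iota_{c*}hD_c,\tag{5.3}$$
where $\iota_c:K_c\to K_{c+1}$ is the inclusion.

We use the following fact [KS, Proposition 8.1.4]. Suppose that a sheaf is constant on every open simplex. Then its sections over the open star of $\sigma$ map isomorphically to its stalk at any point of the open simplex $\sigma$, and its higher cohomology on that star vanishes.

Let $\mathcal G$ be a bounded complex whose cohomology sheaves are constant on open simplices. The fact gives $\mathcal H^i(\mathbf R\pi_*\mathcal G)_{\pi(x)}=\mathcal H^i(\mathcal G)_x$, and the same holds for $\tau_{\le s}\mathcal G$. Hence $\mathbf R\pi_*\tau_{\le s}\mathcal G\to\mathbf R\pi_*\mathcal G$ is an $s$-truncation. By Lemma 2.2,
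$$\mathbf R\pi_*\tau_{\le s}\mathcal G\cong\tau_{\le s}\mathbf R\pi_*\mathcal G .$$

This applies to $\mathcal G=\mathbf Rj_{c*}\mathcal I_c$. We also have $\mathbf R\pi_*\mathbf Rj_{c*}=\mathbf R\iota_{c*}\mathbf R\pi_*$ and $\mathbf R\pi_*\mathcal I_1=hD_1$. Comparing (3.1) with (5.3), we get $\mathbf R\pi_*\mathcal I_c\cong hD_c$ for all $c$. Therefore
$$\mathbf R\Gamma(X,\mathcal I(E))\cong\mathbf R\Gamma(K,hD_{n+1})\cong hC(K,E).$$
Part (i) and Lemma 1.1 finish the proof. $\square$

**Proof of Corollary 3.3.** Let $\mathbf{IC}_c$ be the restriction of $\mathbf{IC}$ to $U_c$. Assume inductively that $\mathcal I_c\cong\mathbf{IC}_c\otimes hE$.

For a complex with cohomology locally constant on the strata, the stalk of $\mathbf Rj_{c*}$ at a point of $\Sigma_c$ is its hypercohomology on the link [Bo, V, §3]. The link is compact, so its cohomology commutes with direct sums of sheaves. The bundle $E$ is trivial near the point. Thus the natural map
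$$(\mathbf Rj_{c*}\mathbf{IC}_c)\otimes hE\longrightarrow\mathbf Rj_{c*}(\mathbf{IC}_c\otimes hE)$$
is an isomorphism. The cohomology stalks are direct sums of copies of $hE_x$, so their square roots vanish by Lemma 2.1. Hence $\tau_{\le(c-1)/2}$ acts here as $\tau_{\le\bar n(c)}$, and Deligne's formula gives $\mathcal I_{c+1}\cong\mathbf{IC}_{c+1}\otimes hE$.

This proves the first assertion. Invariance under homeomorphisms follows because $\mathbf{IC}$ does not depend on the stratification [GM, §4].

Now let $X$ be oriented and triangulated. We may assume that it is connected. By [GM, §§3–4], $\mathbf{IC}$ is represented by the sheaves of PL intersection chains for the skeleton filtration of $K$, graded by codimension. These sheaves are soft [Bo, II, §5]. They remain soft after tensoring with $hE$, which locally amounts to taking a direct sum of copies. Consequently
$$h\Omega(X,E)\cong\varinjlim_{K''}I^{\bar n}C_{n-\bullet}(K'';hE),\tag{5.4}$$
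where $K''$ runs over the subdivisions of $K'$.

All these triangulations are full: a simplex meets each term of the filtration in a single face or not at all. For a full triangulation and constant coefficients, the inclusion of simplicial into PL intersection chains is a quasi-isomorphism ([MV, Appendix], [Fr1, §3.3]). We apply this to finite chains on the universal covering $\widetilde X$, with group $\Gamma$.

To pass to local coefficients, note that $I^{\bar n}C_i$ is the kernel of the component of $\partial$ from allowable $i$-simplices to non-allowable $(i-1)$-simplices. Call the first nonempty intersection of a simplex with a term of the filtration its *deepest face*. If a facet of an allowable simplex violates the condition in codimension $c$, then the two have the same nonempty intersection with the $(n-c)$-skeleton. So they have the same deepest face.

Our component of $\partial$ is thus a direct sum of blocks indexed by deepest faces, and each block lies in one star. It follows that $I^{\bar n}C_i(\widetilde K'';\mathbb C)$ is a free $\mathbb C\Gamma$-module, and that tensoring it over $\mathbb C\Gamma$ with the fiber of $hE$ gives $I^{\bar n}C_i(K'';hE)$.

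The direct limit of these free modules is flat. A quasi-isomorphism of bounded complexes of flat modules survives tensoring. So the right side of (5.4) is quasi-isomorphic to $I^{\bar n}C_{n-\bullet}(K';hE)=hI^{\bar n}C_{n-\bullet}(K';E)$, and Lemma 1.1 applies. $\square$

## 6. Spectral approximation

Call a Hilbert complex $C$ *spectrally finite* if $C_\lambda$ is finitely generated for all $\lambda>0$. The following criterion does not involve $d^*$. In particular, it shows that the property is unchanged when the metrics are replaced by uniformly equivalent ones.

**Lemma 6.1.** *$C$ is spectrally finite if and only if the following holds for every $\varepsilon>0$. There is a morphism $F$ from $\operatorname{Ker}d$ to a finitely generated module such that every $\omega\in\operatorname{Ker}F$ can be written as*
$$\omega=d\eta+\xi,\qquad\|\eta\|+\|\xi\|\le\varepsilon\|\omega\| .$$
*In that case one can arrange that $\xi=0$.*

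**Proof.** If $C$ is spectrally finite, take $F=\Pi_\lambda$, $\eta=T_\lambda\omega$ and $\xi=0$, with $\lambda=\varepsilon^{-2}$.

Conversely, fix $\lambda$ and choose $\varepsilon<(1+\sqrt\lambda)^{-1}$. For $\omega\in C_\lambda\cap\operatorname{Ker}F$ we have
$$\|\omega\|^2=(\eta,d^*\omega)+(\xi,\omega)\le\varepsilon(\sqrt\lambda+1)\|\omega\|^2,$$
so $\omega=0$. Thus $F$ is injective on $C_\lambda\cap\operatorname{Ker}d$, and this module is finitely generated. Its orthogonal complement in $C_\lambda$ is mapped injectively into it by $d$, so the complement is finitely generated too. $\square$

**Lemma 6.2.** *If $C$ is spectrally finite, so is $\operatorname{Cyl}(C)$. If $\Omega(L)$ is spectrally finite, so is $\Omega(\operatorname{cone}L)$.*

**Proof.** Let $\omega=\alpha+dr\wedge\beta$ be closed in $\operatorname{Cyl}(C)$. By (4.2) and (4.3),
$$\omega=d(\widehat T_\lambda\omega+S\Pi_\lambda\omega)+p^*q\Pi_\lambda\omega .$$
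Take $\lambda=4\varepsilon^{-2}$. The operator $S$ acts on $\beta$ through a scalar integral operator in $L^2(I)$ with bounded kernel, which is compact. Choose a finite rank projection $\Theta$ in $L^2(I)$ with $\|S(1-\Theta)\|\le\varepsilon/2$. Then $F\omega=(q\Pi_\lambda\omega,\Theta\Pi_\lambda\beta)$ satisfies Lemma 6.1.

For the horn, fix $0<\delta<1$. The substitution $r=\delta\rho$ turns the metric on $\{r<\delta\}$ into
$$\delta^2\bigl(d\rho^2+\rho^{2\gamma}\,\delta^{2\gamma-2}g_L\bigr).$$
Apply Proposition 4.2(ii) to $L$ with the metric $\delta^{2\gamma-2}g_L$, whose complex is still spectrally finite. Multiplying a metric by $\delta^2$ multiplies the norm of an operator of degree $-1$ by $\delta$. We obtain morphisms $F_0$ and $G$ on the closed forms, the first with finitely generated target, such that
$$\|G\|\le\kappa\delta,\qquad\omega=dG\omega\ \text{ on }\{r<\delta\}\ \text{ if }F_0\omega=0 .$$
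Here $\kappa$ does not depend on $\delta$. Choose $\delta$ with $\kappa\delta\le\varepsilon/2$.

Let $\varphi(r)$ be a cutoff with values in $[0,1]$, equal to $1$ for $r\le\delta/2$ and to $0$ for $r\ge3\delta/4$. For $\omega\in\operatorname{Ker}F_0$ put
$$\omega'=\omega-d(\varphi G\omega)=(1-\varphi)\omega-d\varphi\wedge G\omega .$$
This form is closed, vanishes for $r<\delta/2$, and depends on $\omega$ through a morphism.

The complex of the cylinder $\{r>\delta/4\}$ is spectrally finite by the first part. So for any $\varepsilon'>0$ there is a morphism $F_1$ from $\operatorname{Ker}F_0$ to a finitely generated module with the following property. If $F_1\omega=0$, then $\omega'=d\eta'$ on this cylinder, with $\|\eta'\|\le\varepsilon'\|\omega\|$.

Let $\psi(r)$ be a cutoff equal to $0$ for $r\le\delta/3$ and to $1$ for $r\ge\delta/2$. Since $\omega'=\psi\omega'$,
$$\omega=d(\varphi G\omega+\psi\eta')-d\psi\wedge\eta' .$$
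Extend $F_1$ by zero on $(\operatorname{Ker}F_0)^\perp$. For $\varepsilon'$ small enough, $F=(F_0,F_1)$ satisfies Lemma 6.1. $\square$

**Proof of (iii) in Theorem 3.2.** We use induction on $n$. The complex of a point is spectrally finite, because the fiber is finitely generated. By the induction hypothesis and Lemma 6.2, so is the complex of every chart, whether a cube or a product $Q\times\operatorname{cone}L$.

Cover $X$ by finitely many charts $N_l$, and take a subordinate partition of unity $\varphi_l$ with bounded differentials. Given $\varepsilon'>0$, apply Lemma 6.1 on each $N_l$ with $\xi=0$. Let $F$ be the direct sum of the resulting morphisms, composed with restriction. If $\omega$ is closed and $F\omega=0$, then $\omega|_{N_l}=d\eta_l$ with $\|\eta_l\|\le\varepsilon'\|\omega\|$, and
$$\omega=d\Bigl(\sum_l\varphi_l\eta_l\Bigr)-\sum_ld\varphi_l\wedge\eta_l .$$
The partition of unity does not depend on $\varepsilon'$, so Lemma 6.1 applies to $\Omega(X,E)$. By (1.1), each $\Omega(X,E)_\lambda$ is a finite approximation. $\square$

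## 7. An example

We show that the square roots cannot be avoided, and that they accumulate with the depth of the singularities. Write $H^i(X)$ for $H^i(h\Omega(X,E))$.

For a cover of $X$ by two open sets, a partition of unity splits the Mayer–Vietoris sequence of the complexes of domains in each degree. The sequence therefore remains exact after applying $h$. Let $\operatorname{Susp}L$ be the suspension of an admissible $L$ of dimension $2k-1$, with conical metrics at the poles. Proposition 4.2 gives
$$H^k(\operatorname{Susp}L)\cong\sqrt{H^k(L)},\qquad H^{k+1}(\operatorname{Susp}L)\cong H^k(L)\big/\sqrt{H^k(L)}.\tag{7.1}$$
For a bundle pulled back from $X$, Lemma 4.1 gives in the same way
$$H^i(X\times S^1)\cong H^i(X)\oplus H^{i-1}(X).\tag{7.2}$$
The splitting here comes from pull-back along the projection to $X$.

Let $\mathcal A$ be the von Neumann algebra of $\mathbb Z$. Identify $M=\ell^2(\mathbb Z)$ with $L^2$ of the circle $|z|=1$. For $\theta>0$ put
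$$N_\theta=hM/|z-1|^\theta hM .$$
The spectral density function of $|z-1|^\theta$ is comparable to $\lambda^{1/\theta}$ near zero. So $N_\theta$ has Novikov–Shubin invariant $1/\theta$, in the normalization which uses $|d|$. By Lemma 2.1, both $\sqrt{N_\theta}$ and $N_\theta/\sqrt{N_\theta}$ are isomorphic to $N_{\theta/2}$.

Start with the circle and the bundle with fiber $M$ and monodromy $z$. Here $H^0=0$ and $H^1=N_1$. Define
$$Y_1=\operatorname{Susp}S^1,\qquad Y_{m+1}=\operatorname{Susp}(Y_m\times S^1),$$
pulling the bundle back at each step. Then $\dim Y_m=2m$, and $\Omega(Y_m,E)$ is the $L^2$ de Rham complex of an infinite cyclic covering of $Y_m^\circ$. By (7.1), (7.2) and induction,
$$H^m(Y_m)\cong H^{m+1}(Y_m)\cong\bigl(N_{2^{-m}}\bigr)^{\oplus2^{m-1}} .$$
The Novikov–Shubin invariant in these degrees is therefore $2^m$.

On the other hand, $\mathbb C[z,z^{-1}]$ is a principal ideal domain. A finite complex of finitely generated free modules over it is a direct sum of one-term complexes and of two-term complexes given by Laurent polynomials. After tensoring with $M$, each differential either has closed range or has Novikov–Shubin invariant $1/l$ for a positive integer $l$. Hence $\Omega(Y_m,E)$ is not homotopy equivalent to any complex obtained in this way.

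**Remark.** The space $Y_1$ is the sphere with two branch points. Rounding the perversity in (3.1) down would give $H^1=0$, and rounding it up would give $H^1=N_1$. The correct answer is $N_{1/2}$.

This agrees with separation of variables on the round sphere. For holonomy $\exp(2\pi i\mu)$ with $|\mu|\le\frac12$, the lowest eigenfunction of the Laplacian is $(\sin\vartheta)^{|\mu|}\exp(i\mu\phi)$. Its eigenvalue is $|\mu|(1+|\mu|)$, whereas on the circle the lowest eigenvalue is $\mu^2$. This linear dependence on the flux is familiar for Aharonov–Bohm operators, and from F. Spitzer's Cauchy law for the winding of planar Brownian motion [Sp].
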